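# The ideals of the Burnside $p$-biset functor in characteristic $p$ and over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We determine the full lattice of ideals of the Burnside $p$-biset functor over $\mathbb Z$ and over every commutative $\mathbb Z_p$-algebra, in particular over fields of characteristic $p$. Modulo $p$ this functor is multiplicity free, and its ideals are governed by the embeddings between finite $p$-groups. We deduce a classification of its prime ideals in characteristic $p$, and of the subfunctors of the $p$-adic Dade functor.

## 1. Introduction

A $p$-biset functor attaches a module to each finite $p$-group, together with maps of induction, restriction, inflation, deflation and transport by isomorphism. Every such functor over a ring $R$ is a module over the Burnside functor $RB$. The ideals of $RB$, which are just its subfunctors, are therefore the ideals of the ground ring of the theory.

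Over a field of characteristic different from $p$, these ideals were found by Bouc and Thévenaz [7] by means of the **B**-groups of [1]. In characteristic zero there are three of them. The method was later applied to the slice Burnside functor by Tounkara [16], to fibred and shifted Burnside functors in [9] and [5], and to a larger class of Green functors by Calderón [8]. Bouc, Calderón and Romero [6] describe the prime ideals of the Burnside functor in characteristic zero.

All these works use the primitive idempotents of a split semisimple algebra, and so require $p$ to be invertible. In characteristic $p$ the Burnside algebra of a $p$-group is local. Bouc has described the quotient functor of rational representations in that case [2], and has found generators for the kernel [3]. To our knowledge, neither the ideals nor the composition factors of the Burnside functor itself were known.

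We solve this problem for odd $p$. Let $R$ be a commutative $\mathbb Z_p$-algebra. Theorem 7.5 says that an ideal of $RB$ amounts to an ideal $\mathfrak a_W$ of $R$ for each nontrivial $p$-group $W$, and an ideal $\mathfrak b_C$ of $R$ for each nontrivial cyclic $p$-group $C$, such that
$$p\,\mathfrak a_W\subseteq \mathfrak a_M\subseteq \mathfrak a_W,\qquad p\,\mathfrak b_C\subseteq \mathfrak b_D\subseteq \mathfrak b_C,\qquad \mathfrak b_C\subseteq\mathfrak a_C \tag{$*$}$$
whenever $M<W$ and $D<C$ are nontrivial subgroups of index $p$. For $R=\mathbb Q_p$ this gives back the three ideals of [7]. For $R=\mathbb F_p$ there are continuum many.

In place of the idempotents we use a basis which sorts the subgroups $U$ of $G$ by their Weyl groups $N_G(U)/U$. It gives a filtration of the functor of Brauer relations. The main step is to identify this filtration with the Jantzen filtration of a bilinear form coming from regulator constants.

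Section 2 collects the known results that we use. Section 3 introduces the basis and the filtration, and Section 4 studies the layers. The bilinear form is treated in Section 5, and the composition factors in Section 6. Section 7 classifies the ideals. Section 8 deals with prime ideals, the slice Burnside functor and the Dade functor. The prime $2$ is not covered, and Section 9 shows that it behaves differently.

## 2. Definitions and preliminary properties

Until Section 9, the prime $p$ is odd and all groups are finite $p$-groups. We set $\mathcal O=\mathbb Z_p$ and $k=\mathbb F_p$, and write $v$ for the $p$-adic valuation. Our reference for biset functors is [4].

**Notation 2.1.**

- $B$ and $R_{\mathbb Q}$ are the Burnside functor and the functor of rational representations, both with coefficients in $\mathcal O$. The kernel of the linearization $B\to R_{\mathbb Q}$ is $K$. We write $RF=R\otimes_{\mathcal O}F$.
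- $W_G(U)=N_G(U)/U$, and $\operatorname{rk}U$ is the minimal number of generators of $U$.
- $W\hookrightarrow W'$ means that $W$ embeds in $W'$. For $W\ne1$ we set $\ell(W)=v(|W|)-1$.
- $\langle x\rangle$ is the subfunctor generated by $x$, and $\psi^{op}$ is the opposite of a morphism $\psi$ of the biset category.
- $S_{H,V}$ is the simple functor with minimal group $H$ and value $V$ at $H$.

Multiplication by $G/A$ equals $\operatorname{Ind}_A^G\operatorname{Res}_A^G$, so the ideals of $RB$ are its $R$-linear subfunctors.

An element $x\in F(W)$ is called *primitive* if $\operatorname{Defres}^W_{T/S}x=0$ for every proper section $(T,S)$ of $W$. Every transitive biset has the form $\operatorname{Indinf}\circ\operatorname{Iso}\circ\operatorname{Defres}$. Hence, if $x$ is primitive and fixed by $\operatorname{Aut}(W)$, then
$$\langle x\rangle(G)\text{ is spanned by the elements }\operatorname{Indinf}_{T/S}^Gx\text{ with }T/S\cong W. \tag{2.1}$$

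**Theorem 2.2** (see [12] for (1), and [4] for the rest).

1. *A noncyclic group has a normal subgroup $C_p\times C_p$. A group with a cyclic subgroup $C\neq1$ of index $p$ is cyclic, or is $C\times C_p$, or (if $|C|\ge p^2$) is the nonabelian modular group of order $p|C|$.*
2. (Hall) *The Möbius function $\mu(U,A)$ equals $(-1)^rp^{r(r-1)/2}$ if $U\trianglelefteq A$ and $A/U\cong C_p^r$, and is zero otherwise.*
3. (Ritter, Segal) *Linearization is surjective. Its kernel $K(G)$ consists of the elements whose marks $|x^U|$ vanish for all cyclic $U$.*
4. (Roquette) *Each simple $\mathbb QG$-module $V$ has the form $\operatorname{Indinf}_{T/S}^G\Phi_{T/S}$, where $T/S$ is cyclic, $\Phi_{T/S}$ is its faithful simple rational module, and $\langle V,V\rangle=\langle\Phi_{T/S},\Phi_{T/S}\rangle=\varphi(|T/S|)$.*
5. (Gluck, Yoshida) *The primitive idempotents of $\mathbb Q_pB(G)$ are $e_U^G=|N_G(U)|^{-1}\sum_{A\le U}|A|\mu(A,U)\,G/A$. The table of marks has determinant $\prod_U|W_G(U)|$, the product being over conjugacy classes.*

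By (3), the functor $kK$ is the kernel of $kB\to kR_{\mathbb Q}$.

An *invariant form* on a functor $F$ is a family of symmetric bilinear forms on its evaluations such that $(\psi x,z)=(x,\psi^{op}z)$.

**Lemma 2.3.** *Let $F$ be a functor over $k$ with a nondegenerate invariant form. If $F$ is generated by $F(H)$, and $F(H)$ is a simple $k\operatorname{Out}(H)$-module, then $F$ is simple.*

**Proof.** Let $0\ne z\in F(G)$. Then $(\psi x,z)\ne0$ for some $\psi$ and some $x\in F(H)$. So $\psi^{op}z$ is a nonzero element of $F(H)$, and it generates $F$. □

## 3. Effect of biset operations on a Möbius basis

**Notation 3.1.** For $U\le G$, set
$$y_U=y_U^G=\sum_{U\le A\le G}\mu(U,A)\,G/A,\qquad\text{so that}\qquad G/A=\sum_{A\le U\le G}y_U .$$
The $y_U$, for $U$ up to conjugation, form a basis of $B(G)$. We keep the same symbols for their images in $kB(G)$, and write $x_W$ for the image of $y_1^W$.

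The *type* of a proper subgroup $U$ of $G$ is the isomorphism class of $W_G(U)$. The *type* of a nontrivial simple $\mathbb QG$-module is the class of $T/S$ in Theorem 2.2(4). The subgroup $G$ and the trivial module are given type $C_p$.

**Proposition 3.2.** *Let $N\trianglelefteq G$ and $M\le G$.*

1. *$\operatorname{Inf}_{G/N}^Gy_{U/N}=y_U$. Moreover $\operatorname{Def}^G_{G/N}y_U$ is $y_{U/N}$ if $N\le U$, and is zero otherwise.*
2. *$\operatorname{Ind}_M^Gy_D^M=\sum_{U\cap M=D}y_U^G$.*
3. *$y_D^W\times y_{D'}^{W'}=\sum y_U^{W\times W'}$, the sum being over the $U$ with $U\cap W=D$ and $U\cap W'=D'$.*

**Proof.** The formula for inflation is clear. Summing the other formulas over all $U\ge A$, all $D\ge A$, or all $D\ge A$ and $D'\ge A'$, gives the identities
$$\operatorname{Def}(G/A)=(G/N)/(AN/N),\quad \operatorname{Ind}(M/A)=G/A,\quad W/A\times W'/A'=(W\times W')/(A\times A').$$
These are true, so the formulas follow by Möbius inversion. □

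Thus $\operatorname{Inf}_{G/N}^G\operatorname{Def}^G_{G/N}$ is the projection onto the span of the $y_U$ with $N\le U$. Note also that in $kB(G)$, a sum of $y_U$ over a set of subgroups stable under conjugation by some $T\le G$ equals the sum over the fixed points of $T$.

**Lemma 3.3.** *In $kB(G)$ we have $y_U=\operatorname{Indinf}_{W_G(U)}^Gx_{W_G(U)}$. If $|W|>p$, then $x_W$ is primitive.*

**Proof.** By Theorem 2.2(2), we have $y_U=G/U-\sum_{|A:U|=p}G/A$ modulo $p$. Taking fixed points under $N_G(U)$, we may keep only those $A$ for which $A/U$ is central in $W_G(U)$. This proves the first assertion. It also gives $x_W=W/1-\sum_ZW/Z$, where $Z$ runs over the central subgroups of order $p$.

The proper deflations of $x_W$ vanish by Proposition 3.2. If $M$ is maximal in $W$, then $\operatorname{Res}_M^Wx_W=-n\cdot M/1$, where $n$ counts the $Z\not\le M$. This number is $0$ or $|M\cap\Omega_1Z(W)|$. It is divisible by $p$, since $1\neq M\trianglelefteq W$. □

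**Proposition 3.4.** *For $W\ne1$, let $\mathfrak J_W=\langle x_W\rangle\subseteq kB$. Then $\mathfrak J_W(G)$ is spanned by the $y_U$ such that $W$ embeds in the type of $U$.*

**Proof.** The restriction of $x_{C_p}$ to the trivial group is $-1$, so $\mathfrak J_{C_p}=kB$. Let $|W|>p$. If $T/S\cong W$, then
$$\operatorname{Indinf}_{T/S}^Gx_W=\sum_{U\cap T=S,\ T\le N_G(U)}y_U. \tag{3.1}$$
For each $U$ in this sum, $W$ embeds in $W_G(U)$. By (2.1), this gives one inclusion.

For the other, by Lemma 3.3 it suffices to show that $x_G\in\mathfrak J_W(G)$ when $W\le G$. Take $(T,S)=(W,1)$ in (3.1). The term $U=1$ is $x_G$. The other terms have $|W_G(U)|<|G|$, and lie in $\mathfrak J_W(G)$ by induction on $|G|$. □

Set $\mathfrak J^i=\sum_{\ell(W)\ge i}\mathfrak J_W$. Then $\mathfrak J^0=kB$ and
$$\mathfrak J^i/\mathfrak J^{i+1}=\bigoplus_{\ell(W)=i}\mathsf L_W,$$
where $\mathsf L_W$ is the image of $\mathfrak J_W$. The $y_U$ with $U$ of type $W$, up to conjugation, form a basis of $\mathsf L_W(G)$.

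The simple functors in the next statement are known from [2].

**Proposition 3.5.** *The image of $\mathfrak J_W$ in $kR_{\mathbb Q}$ is spanned by the simple modules in whose type $W$ embeds. Hence, for cyclic $C\ne1$, the functor $\mathsf L_C$ maps onto a functor $\mathsf Q_C$ with basis the simple modules of type $C$. We have $\mathsf Q_{C_p}\cong S_{1,k}$, and $\mathsf Q_C\cong S_{C,k}$ if $|C|>p$.*

**Proof.** For the first assertion we may assume $|W|>p$. The stated modules are in the image, because $x_D$ maps to $\Phi_D$ for cyclic $D$. Conversely, let $V$ and $(T,S)$ be as in Theorem 2.2(4). By Frobenius reciprocity, the multiplicity of $V$ in a virtual module $z$ is that of $\Phi_{T/S}$ in $\operatorname{Defres}^G_{T/S}z$. But $\mathfrak J_W(T/S)=0$ unless $W\hookrightarrow T/S$.

On the simple modules of type $C$, the form $p^{-\ell(C)}\langle\,,\rangle$ reduces to a nondegenerate invariant form on $\mathsf Q_C$. This functor is generated by its one-dimensional value at $1$ if $C=C_p$, and at $C$ otherwise. Apply Lemma 2.3. □

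## 4. Properties of the layers

**Notation 4.1.** Set $\mathsf T_W=\mathsf L_W$ for noncyclic $W$, and $\mathsf T_C=\ker(\mathsf L_C\to\mathsf Q_C)$ for cyclic $C\neq1$. Set $\mathfrak N^i=kK\cap\mathfrak J^i$. By Proposition 3.5,
$$\mathfrak N^i/\mathfrak N^{i+1}=\bigoplus_{\ell(W)=i}\mathsf T_W. \tag{4.1}$$

Let $X$ be the extraspecial group of order $p^3$ and exponent $p$. For cyclic $C\ne1$, let $Y=Y_C$ be the central product of $C$ and $X$ over $Z=Z(X)$. The nontrivial subgroups of $Y$ not containing $Z$ are the noncentral subgroups $I$ of order $p$ in $X$. They form $p+1$ classes, and $N_Y(I)=I\times C$. Set
$$u_1=Y/1-Y/Z,\qquad u_I=Y/I-Y/IZ .$$
These elements reduce to $x_Y$ and $y_I$ modulo $p$. All the $u_I$ linearize to the faithful simple $\mathbb QY$-module, which has type $C$, and $u_1$ linearizes to $p$ times this module. We set $\delta_C=y_I-y_J\in kK(Y)$, for two nonconjugate subgroups $I,J$ of this kind.

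The next proof adapts the reduction used for relations between induced characters in [10], and for Brauer relations in [3].

**Proposition 4.2.** *Let $C\ne1$ be cyclic. If $G\not\cong Y_C$, then $\mathsf T_C(G)$ is the sum of the spaces $\operatorname{Indinf}_{T/S}^G\mathsf T_C(T/S)$ over the proper sections of $G$. Thus $\mathsf T_C$ is generated by $\mathsf T_C(Y_C)$, and vanishes on groups with no section $Y_C$. The $k\operatorname{Out}(Y_C)$-module $\mathsf T_C(Y_C)$ is absolutely simple of dimension $p$, and contains the image of $\delta_C$.*

**Proof.** Let $z\in\mathsf T_C(G)$, and work modulo the stated sum. Using the projections $\operatorname{Inf}\operatorname{Def}$, we may assume that $z\neq0$ involves only $y_U$ with $U$ core-free. Then $Z(G)$ embeds in $W_G(U)\cong C$, so it has a unique subgroup $Z$ of order $p$.

Since $K(G)\ne0$, the group $G$ is noncyclic. Choose a normal subgroup $E=Z\times E_0\cong C_p^2$. Then $M=C_G(E)$ has index $p$, and $G/M$ permutes the complements of $Z$ in $E$ regularly. Let $A$ be the space of all $\operatorname{Indinf}_{M/E_0}^Gz'$, where $z'\in\mathsf L_C(M/E_0)$ has zero deflation to $M/E$. We show that each $y_U$ occurring in $z$ is congruent to an element of $A$.

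Suppose that $U\le M$. Then $EU/U$ lies in $W_G(U)$ and is cyclic. After conjugation we thus have $U\cap E=E_0$. Hence $N_G(U)\le M$, and $y_U\in A$ by Lemma 3.3.

Suppose that $U\not\le M$. Then $U\cap E=1$. Put $D=U\cap M$ and $T=N_G(U)E$. The subgroup $N_M(U)/D\cong C$ is central in $T/D$, and $UE/D\cong X$. So $T/D\cong Y_C$, and $(T,D)$ is a proper section. We have
$$y_U=\operatorname{Indinf}_{T/D}^Gy_{U/D}\qquad\text{and}\qquad y_{U/D}-y_{E_0D/D}\in\mathsf T_C(T/D).$$
So $y_U$ is congruent to $\operatorname{Indinf}_{(T\cap M)/E_0D}^Gx_C$. This lies in $A$, because $Z\not\le E_0D$.

We may therefore assume that $z=\operatorname{Indinf}_{M/E_0}^Gz'\in A$. In the Mackey formula for $\operatorname{Defres}_{M/E_0}^Gz$, all terms but one factor through the deflation of $z'$ to $M/E$. The remaining term is $z'$. Hence $z'\in\mathsf T_C(M/E_0)$, as required.

In particular $\mathsf T_C(Y_C/Z)=0$. So $\mathsf T_C(Y_C)$ consists of the $\sum_I c_Iy_I$ with $\sum_I c_I=0$. The group $SL_2(p)$ of automorphisms permutes the $p+1$ classes as the points of the projective line. This module is therefore the Steinberg module $\mathrm{St}$, which is absolutely simple. □

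**Proposition 4.3.** *If $W$ is noncyclic and $|G|=p^2|W|$, then $\mathsf T_W(G)$ has no nonzero primitive element.*

**Proof.** Let $z=\sum c_Uy_U$ be primitive. Its deflations vanish, so it is supported on the set $\Omega$ of classes of core-free subgroups of type $W$. Such a subgroup $U$ has order $p$, and $M_U=N_G(U)=C_G(U)$ has index $p$.

For $U,U'\in\Omega$, put $A_{U,U'}=0$ if $U$ and $U'$ commute, and $A_{U,U'}=1$ otherwise. This depends only on the classes, as $M_U$ is normal. We claim that
$$\operatorname{Defres}^G_{M_U/U}\,y_{U'}=(1+A)_{U,U'}\;x_W. \tag{4.2}$$
Apply the Mackey formula to $y_{U'}=\operatorname{Indinf}_{M_{U'}/U'}^Gx_W$, and put $P=M_U\cap M_{U'}$.

- If $M_U=M_{U'}$, the restriction to $M_U$ is the sum of the $y_{U''}$ over the $p$ conjugates $U''$ of $U'$. Only $U''=U$ survives deflation.
- If $M_U\ne M_{U'}$ and $U'\le M_U$, the result factors through the restriction of $x_W$ to the proper subgroup $P/U'$, and is zero.
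- If $U'\not\le M_U$, then $M_U=U\times P$ and $M_{U'}=U'\times P$, and the result is $x_W$.

This proves (4.2). It now suffices to show that $A^2=0$ over $k$.

Let $U=\langle u\rangle$ and $U'=\langle u'\rangle$ be noncommuting members of $\Omega$. The centres of $M_U$ and $M_{U'}$ are normal in $G$, so $[u,u']\in Z(M_U)\cap Z(M_{U'})\le Z(G)$. Thus $Z=\langle[u,u']\rangle$ has order $p$, and $Z=[U,G]=[U',G]$. Since $p$ is odd, the set
$$E=\{g\in G\mid g^p=1,\ [g,G]\le Z\}$$
is a subgroup. The quotient $E/Z$ is a $k$-space, of dimension $m$ say, on which commutation is an alternating form.

The group $P\cong W$ is noncyclic, and it has a normal subgroup $C_p^2$ containing $Z$. This is clear if $Z(P)$ is noncyclic, and otherwise it follows from Theorem 2.2(1). As $G=P\langle u,u'\rangle$, that subgroup lies in $E$. Since $u$ and $u'$ are independent modulo $P$, we get $m\ge3$.

If $g\in E$ does not commute with $u$, then $C_G(g)/\langle g\rangle\cong C_G(g)\cap M_U\cong W$. The conjugates of $\langle g\rangle$ are the complements of $Z$ in $\langle g\rangle Z$. So the members of $\Omega$ not commuting with $U$ correspond to the lines of $E/Z$ not orthogonal to $u$.

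Consequently each entry of $A^2$ is either an empty sum, or the number of lines of such a space $E/Z$ outside two hyperplanes, possibly equal. That number is $p^{m-1}$ or $p^{m-1}-p^{m-2}$, which is zero in $k$. □

## 5. A bilinear form on Brauer relations

**Notation 5.1.** Define a linear form $\lambda$ on $B(G)$ by $\lambda(G/A)=v(|A|)$. For $x,z\in K(G)$, set $(x,z)=\lambda(xz)$.

Up to sign, this is the valuation of the regulator constant of the virtual permutation module $z$ at the relation $x$ (cf. [11], [15]).

**Lemma 5.2.** *This is an invariant form on $K$.*

**Proof.** We have $\lambda\circ\operatorname{Ind}=\lambda$, so induction and restriction are adjoint by the Frobenius formula. For $z\in K(G/N)$, the difference $\lambda(\operatorname{Inf}z)-\lambda(z)$ is $v(|N|)$ times the number of orbits of $z$, which is zero. Applying this to the restrictions of $z$, we get
$$\lambda(G/A\cdot\operatorname{Inf}z)=\lambda(\operatorname{Res}^G_A\operatorname{Inf}z)=\lambda(\operatorname{Res}^{G/N}_{AN/N}z)=\lambda(\operatorname{Def}(G/A)\cdot z).$$
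So inflation and deflation are adjoint. □

**Proposition 5.3.** *For $x,z\in K(G)$, we have*
$$(x,z)=\sum_U\frac{|x^U|\,|z^U|}{|W_G(U)|}\Big(1-\frac1p\Big)\prod_{j=2}^{\operatorname{rk}U-1}(1-p^{j-1}), \tag{5.1}$$
*where $U$ runs over the classes of noncyclic subgroups. The form is nondegenerate over $\mathbb Q_p$, and its determinant on $K(G)$ has valuation $\sum_{i\ge1}\dim\mathfrak N^i(G)$.*

**Proof.** Let $t$ be an indeterminate. Put $\lambda_t(G/A)=t^{v(|A|)}$, and $b_t(x,z)=\lambda_t(xz)$ on $B(G)$. Then $b_1$ is the scalar product of characters. The derivative of $b_t$ at $t=1$ restricts to our form on $K(G)$. By Theorem 2.2(2) and (5),
$$\lambda_t(e_U^G)=\frac{t^{v(|U|)}}{|W_G(U)|}\prod_{j=0}^{\operatorname{rk}U-1}\Big(1-\frac{p^{j-1}}t\Big).$$
Differentiating $b_t(x,z)=\sum_U|x^U||z^U|\lambda_t(e_U^G)$ gives (5.1). We also get
$$\det b_t=\prod_U|W_G(U)|\,t^{v(|U|)}\prod_{j=0}^{\operatorname{rk}U-1}\Big(1-\frac{p^{j-1}}t\Big).$$

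Let $r$ be the rank of $K(G)$, which is the number of classes of noncyclic subgroups. Let $\Delta$ be the value of $(t-1)^{-r}\det b_t$ at $t=1$. The factors with $j=1$ account for $(t-1)^r$. Each $U\neq1$ has a factor with $j=0$, of valuation $-1$, and the factors with $j\ge2$ are units. Hence $\Delta\ne0$, and
$$v(\Delta)=\sum_{U\ne G}\big(v(|W_G(U)|)-1\big)=\sum_W\ell(W)\dim\mathsf L_W(G).$$

Now compute in a basis of $B(G)$ extending a basis of $K(G)$. As $K(G)$ is the radical of $b_1$, we find that $\Delta$ is, up to a unit, the product of the determinant of $K(G)$ and $\prod_V\langle V,V\rangle$. Here $V$ runs over the simple $\mathbb QG$-modules. The latter product has valuation $\sum_C\ell(C)\dim\mathsf Q_C(G)$. So the required valuation is $\sum_W\ell(W)\dim\mathsf T_W(G)$, and we conclude by (4.1). □

**Notation 5.4.** Following Jantzen [13, II.8], set
$$K^i(G)=\{x\in K(G)\mid (x,K(G))\subseteq p^i\mathcal O\},$$
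and let $\bar K^i(G)$ be its image in $kK(G)$.

By Lemma 5.2, each $\bar K^i$ is a subfunctor, on which $p^{-i}(\,,)$ induces an invariant form $(\,,)_i$. Diagonalizing over $\mathcal O$ shows that the radical of $(\,,)_i$ is $\bar K^{i+1}$, and that $\sum_{i\ge1}\dim\bar K^i(G)$ is the valuation of the determinant. Therefore
$$\sum_{i\ge1}\dim\bar K^i(G)=\sum_{i\ge1}\dim\mathfrak N^i(G). \tag{5.2}$$

**Lemma 5.5.** *We have $\delta_C\in\bar K^{\ell(C)}(Y_C)$. If $G$ is $C_p^2$ or $Y_C$, then $x_G\in\bar K^{\ell(G)}(G)$.*

**Proof.** For $G=C_p^2$, the module $K(G)$ is spanned by $y_1$, whose mark at $G$ is $p$. So $(y_1,y_1)=p(p-1)$ by (5.1).

Let $G=Y_C$. The self-adjoint idempotent $1-\operatorname{Inf}_{G/Z}^G\operatorname{Def}^G_{G/Z}$ cuts out the orthogonal summand
$$\Big\{au_1+\sum_Ia_Iu_I\ \Big|\ pa+\sum_Ia_I=0\Big\}$$
of $K(G)$. The only nonzero marks of such an element are $-a_I|C|$ at the subgroups $IZ$. By (5.1), the form on this summand is $\varphi(|C|)\sum_Ia_Ia_I'$. Hence $u_I-u_J\in K^{\ell(C)}(G)$.

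The element $(p+1)u_1-p\sum_Iu_I$ lifts $x_G$. Its product with $a'u_1+\sum a'_Iu_I$ is $p^2a'\varphi(|C|)$. So it lies in $K^{\ell(C)+2}(G)=K^{\ell(G)}(G)$. □

## 6. The composition factors of $kB$

**Theorem 6.1.** *For all $i\ge0$, we have $\bar K^i=\mathfrak N^i$.*

**Proof.** We prove equality at $G$ by induction on $|G|$. We may assume that $G$ is noncyclic, and we put $n=\ell(G)$. By (5.2), it suffices to show that $\mathfrak N^i(G)\subseteq\bar K^i(G)$ for all $i$.

Let $P^i$ be the sum of the spaces $\operatorname{Indinf}_{T/S}^G\mathfrak N^i(T/S)$ over the proper sections. By induction $P^i\subseteq\bar K^i(G)$. By (4.1), (2.1) and Proposition 4.2, the space $\mathfrak N^i(G)$ is spanned by $P^i$ together with

- $x_G$, if $i\le n$;
- the elements $\delta_C$, if $G\cong Y_C$ and $i\le\ell(C)$.

So Lemma 5.5 settles the cases $G\cong C_p^2$ and $G\cong Y_C$. We exclude these from now on.

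Then $n\ge2$, and $G$ has a noncyclic maximal subgroup $M$ by Theorem 2.2(1). Proposition 3.4 gives $x_G\in\mathfrak J_M(G)\subseteq P^{n-1}$. Hence $\mathfrak N^i(G)=P^i\subseteq\bar K^i(G)$ for $i<n$. Since $\mathfrak N^n(G)=kx_G$ and $\mathfrak N^{n+1}(G)=0$, equation (5.2) gives
$$\sum_{i=0}^{n-1}\dim\big(\bar K^i(G)/\mathfrak N^i(G)\big)\le1. \tag{6.1}$$

It remains to prove that $x_G\in\bar K^n(G)$. If not, there is $z\in\bar K^{n-1}(G)$ with $(x_G,z)_{n-1}\ne0$. Being primitive, $x_G$ is orthogonal to $P^{n-1}$. So $z\notin\mathfrak N^{n-1}(G)$. By (6.1) it follows that $\bar K^{n-2}(G)=\mathfrak N^{n-2}(G)$. Thus $z$ has a nonzero image in
$$\mathfrak N^{n-2}(G)/\mathfrak N^{n-1}(G)=\bigoplus_{p^2|W|=|G|}\mathsf T_W(G).$$
This image is primitive, because $\bar K^{n-1}$ and $\mathfrak N^{n-1}$ agree on proper sections. The summand with $W$ cyclic is zero by Proposition 4.2. The other summands have no nonzero primitive element by Proposition 4.3. This is a contradiction. □

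**Theorem 6.2.** *The functors $\mathsf T_W$ are simple. The composition factors of $kB$ are the following absolutely simple functors, each occurring once:*

| Factor | Index | Isomorphism type |
|---|---|---|
| $\mathsf T_W$ | $W$ noncyclic | $S_{W,k}$ |
| $\mathsf T_C$ | $C\ne1$ cyclic | $S_{Y_C,\mathrm{St}}$ |
| $\mathsf Q_C$ | $C\ne1$ cyclic | $S_{1,k}$ if $C=C_p$, and $S_{C,k}$ otherwise |

**Proof.** By Theorem 6.1, the functor (4.1) has a nondegenerate invariant form. If $W$ is noncyclic, then $\mathsf T_W$ is generated by its value at $W$, where all the other summands vanish. So $\mathsf T_W$ is orthogonal to them. Only one summand has a cyclic index, so the sum is orthogonal and each summand is nondegenerate.

Lemma 2.3 now applies, with $H=W$ in the noncyclic case and $H=Y_C$ in the cyclic case. The table follows from Propositions 3.5 and 4.2, and its entries are pairwise nonisomorphic. □

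The dimensions of these functors at $G$ are explicit. Let $w_W(G)$ be the number of classes of subgroups of type $W$, and $q_W(G)$ the number of simple $\mathbb QG$-modules of type $W$. Then
$$\dim\mathsf Q_C(G)=q_C(G),\qquad\dim\mathsf T_W(G)=w_W(G)-q_W(G).$$

## 7. Characterization of the ideals of $RB$

Let $\Lambda$ be the set of composition factors in Theorem 6.2. We first reduce the problem to a matrix of exponents, as in Plesken's treatment of multiplicity free lattices [14].

For $\alpha\in\Lambda$ with minimal group $H_\alpha$, choose a primitive idempotent $e_\alpha\in B(H_\alpha,H_\alpha)$ acting nontrivially on $\alpha(H_\alpha)$. As $\alpha$ is absolutely simple and has multiplicity one, $e_\alpha B(H_\alpha)$ is free of rank one. Let $\xi_\alpha$ be a generator, with image $\bar\xi_\alpha$ in $kB(H_\alpha)$. Define $d(\alpha,\beta)\in\mathbb N\cup\{\infty\}$ by
$$e_\beta\langle\xi_\alpha\rangle(H_\beta)=p^{d(\alpha,\beta)}\mathcal O\,\xi_\beta,\qquad p^\infty=0.$$

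The function $d$ satisfies the triangle inequality. A subfunctor of $kB$ has $\alpha$ as a composition factor if and only if it contains $\bar\xi_\alpha$. Since $\mathsf T_W$ does not occur in $kR_{\mathbb Q}$, the element $\xi_{\mathsf T_W}$ lies in $K$. Hence $d(\mathsf T_W,\mathsf Q_C)=\infty$. As an index or as an argument of $d$, we abbreviate $\mathsf T_W$ to $W$.

**Lemma 7.1.** *Let $R$ be a commutative $\mathcal O$-algebra. For an ideal $F$ of $RB$, define ideals $\mathfrak a_\alpha$ of $R$ by $e_\alpha F(H_\alpha)=\mathfrak a_\alpha\xi_\alpha$. This is an isomorphism from the lattice of ideals of $RB$ to the lattice of families such that $p^{d(\alpha,\beta)}\mathfrak a_\alpha\subseteq\mathfrak a_\beta$ for all $\alpha,\beta$. Moreover*
$$RB(G)/F(G)\cong\bigoplus_{\alpha\in\Lambda}(R/\mathfrak a_\alpha)^{\dim\alpha(G)}.$$

**Proof.** Write the identity of $B(G,G)$ as a sum of orthogonal primitive idempotents $e$. Since $\mathcal O$ is complete, each $B(-,G)e$ is the projective cover of a simple functor. The functor $\alpha$ arises in this way $\dim\alpha(G)$ times.

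If the simple functor is not in $\Lambda$, then $eB(G)=0$. If it is $\alpha$, then $e$ and $e_\alpha$ are equivalent idempotents of the biset category. So a morphism of that category maps $R\xi_\alpha$ isomorphically onto $eRB(G)$, and $\mathfrak a_\alpha\xi_\alpha$ onto $eF(G)$. Hence the family determines $F$, compatibly with inclusions, and the quotient is as stated.

The conditions are clearly necessary. If they hold, then $\sum_\alpha\mathfrak a_\alpha\langle\xi_\alpha\rangle$ is an ideal with the given family. □

Set $\mathfrak K_W=kK\cap\mathfrak J_W$. Its composition factors are the $\mathsf T_{W'}$ with $W\hookrightarrow W'$, and it equals $\mathfrak J_W$ if $W$ is noncyclic.

**Proposition 7.2.** *We have $\langle\bar\xi_W\rangle=\mathfrak K_W$ and $\langle\bar\xi_{\mathsf Q_C}\rangle=\mathfrak J_C$. In particular, $d(W,W')=0$ if and only if $W\hookrightarrow W'$.*

**Proof.** The inclusions $\subseteq$ are clear. If $W$ is noncyclic, then $\mathfrak J_W$ is generated by its one-dimensional value at $W$, so equality holds. The same argument applies to $\mathsf Q_C$.

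Let $C$ be cyclic, and put $F=\langle\bar\xi_C\rangle$ and $Y=Y_C$. Then $F$ maps onto $\mathsf T_C$. Applying $1-\operatorname{Inf}_{Y/Z}^Y\operatorname{Def}^Y_{Y/Z}$, we find an element $y_I-y_J+cx_Y$ in $F(Y)$. Subtract from it its image under an automorphism which fixes the class of $I$ and moves that of $J$. This shows that $\delta_C\in F(Y)$.

We claim that $\mathsf T_M$ occurs in $F$ whenever $M$ contains $C$ with index $p$. If $M$ is cyclic, this follows from $\operatorname{Ind}_{Y_C}^{Y_M}\delta_C=\delta_M$.

Otherwise, by Theorem 2.2(1), we can realize $M$ as a maximal subgroup of $Y$ containing $IZ$ but not $J$. Indeed we take $I\times C$, or $I\langle jg\rangle$ with $J=\langle j\rangle$ and $C=\langle g\rangle$. The coefficient of $M/1$ in $\operatorname{Res}^Y_M\delta_C$ is then $-1$, so $F(M)\ne0$. But $\mathsf T_M$ is the only composition factor of $\mathfrak K_C$ which is nonzero at $M$. This proves the claim.

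By the triangle inequality, $d(W,W')=0$ whenever $W\hookrightarrow W'$. So $F$ has all the composition factors of $\mathfrak K_C$, and $F=\mathfrak K_C$. □

**Lemma 7.3.** *We have $d(W,W')+\ell(W')=d(W',W)+\ell(W)$.*

**Proof.** Consider the ideal of $\mathcal O$ generated by the products $\big(\langle\xi_W\rangle(G),\langle\xi_{W'}\rangle(G)\big)$ for all $G$. Put $H=H_{W'}$ and $e=e_{W'}$. By invariance, this ideal equals $\big(e^{op}\langle\xi_W\rangle(H),\xi_{W'}\big)$.

Since $\mathsf T_{W'}$ has a nondegenerate invariant form, $e^{op}$ is equivalent to $e$. So $e^{op}\langle\xi_W\rangle(H)=p^{d(W,W')}e^{op}K(H)$, and the ideal is $p^{d(W,W')}(K(H),\xi_{W'})$.

Now $\xi_{W'}\in K^i(H)$ if and only if $\mathsf T_{W'}$ occurs in $\bar K^i$. By Theorem 6.1, this means $i\le\ell(W')$. Hence the ideal has valuation $d(W,W')+\ell(W')$. Its definition is symmetric in $W$ and $W'$. □

For nontrivial groups $W$ and $W'$, set
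$$d_0(W,W')=\min\{v(|W:D|)\mid D\le W,\ D\hookrightarrow W'\}.$$
The minimum is attained at a nontrivial $D$. The function $d_0$ satisfies the identity of Lemma 7.3. It also satisfies the triangle inequality, as one sees by intersecting two subgroups in the middle group.

**Theorem 7.4.** *We have*
$$d(W,W')=d_0(W,W'),\qquad d(\mathsf Q_C,W)=d_0(C,W),\qquad d(\mathsf Q_C,\mathsf Q_{C'})=d_0(C,C').$$

**Proof.** *Step 1: upper bounds.* If $1\ne D\le W$, then $d(D,W)=0$. So $d(W,D)=v(|W:D|)$ by Lemma 7.3. This gives $d(W,W')\le d_0(W,W')$. The second upper bound follows, since $d(\mathsf Q_C,\mathsf T_C)=0$.

For the third, note that $\langle\xi_{\mathsf Q_C}\rangle=\langle y_1^C\rangle$ in $B$. If $C=C_p$, both sides are $B$. Otherwise we may choose $e_{\mathsf Q_C}$ as a summand of $1-\operatorname{Inf}_{C/C_p}^C\operatorname{Def}^C_{C/C_p}$, whose image in $B(C)$ is $\mathcal Oy_1^C$. The proper deflations of $y_1^C$ vanish, and
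$$\operatorname{Res}^C_Dy_1^C=|C:D|\,y_1^D\quad(D\ne1),\qquad\operatorname{Res}^C_1y_1^C=\varphi(|C|). \tag{7.1}$$
Together with $\operatorname{Ind}_D^Cy_1^D=y_1^C$ for $D\ne1$, this gives the third upper bound.

*Step 2: pairs involving a cyclic group.* Let $W$ be noncyclic. By (7.1), the module $\langle y_1^C\rangle(W)$ is spanned by multiples of $|C|/p$ and by the elements
$$|C:D|\operatorname{Indinf}_{T/S}^Wy_1^{T/S},\qquad 1\neq T/S\cong D\le C.$$
The latter involve $W/1$ only if $S=1$, in which case $D\hookrightarrow W$. So the coefficient of $W/1$ in any element of $\langle y_1^C\rangle(W)$ is divisible by $p^{d_0(C,W)}$. In $\xi_W$ this coefficient is a unit, because $\bar\xi_W$ is a nonzero multiple of $x_W$. Hence $d(\mathsf Q_C,W)\ge d_0(C,W)$.

If $\beta$ is $\mathsf T_{C'}$ or $\mathsf Q_{C'}$, then $d(\beta,C'\times C_p)=0$. It follows that
$$d(\mathsf Q_C,\beta)\ge d(\mathsf Q_C,C'\times C_p)\ge d_0(C,C').$$
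This proves the last two formulas. Since $d(\mathsf T_C,W)\ge d(\mathsf Q_C,W)$, the first formula holds when its first argument is cyclic. By Lemma 7.3, it also holds when its second argument is cyclic.

*Step 3: noncyclic pairs.* Suppose that $d(W,W')<d_0(W,W')$, with $d(W,W')+d(W',W)$ minimal. Both groups are noncyclic by Step 2. By Lemma 7.3 we may assume $|W|\le|W'|$. Since $d_0(W,W')>0$, the group $W$ does not embed in $W'$.

There is no third group $V$ with $d(W,W')=d(W,V)+d(V,W')$. Indeed, Lemma 7.3 would then give $d(W',W)=d(W',V)+d(V,W)$. The sum $d(V,V')+d(V',V)$ is positive for $V\not\cong V'$, so minimality would give $d=d_0$ on $(W,V)$ and on $(V,W')$. This contradicts the triangle inequality for $d_0$.

The ideal $F=\langle\xi_W\rangle$ of $B$ has the family $\big(p^{d(W,\alpha)}\mathcal O\big)_\alpha$. By the previous paragraph, the conditions of Lemma 7.1 still hold after multiplying the members at $W$ and $W'$ by $p$. Let $F'$ be the resulting ideal. Then $E=F/F'$ is killed by $p$, is generated by the image $\xi$ of $\xi_W$, and fits in an exact sequence
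$$0\to\mathsf T_{W'}\to E\to\mathsf T_W\to0.$$

We have $E(W)=k\xi$, and we scale $\xi$ so that it maps to $x_W$. It is fixed by $\operatorname{Aut}(W)$. It is primitive, as $E$ vanishes on smaller groups. Since $E(W')\ne0$, statement (2.1) shows that $W$ is a section of $W'$. So $|W'|>|W|$.

Let $\widetilde W$ contain $W$ with index $p$. Then $|\widetilde W|\le|W'|$ and $\widetilde W\not\cong W'$, so $E(\widetilde W)\cong\mathsf T_W(\widetilde W)$. By (3.1), the following relation therefore holds in $E$:
$$\operatorname{Ind}_W^{\widetilde W}\xi=\sum_N\operatorname{Inf}_{\widetilde W/N}^{\widetilde W}\xi .$$
Here $N$ runs over the normal complements of $W$ in $\widetilde W$.

Now let $T/S\cong W$ be a section of a group $G$, with $T<N_G(S)$. Choose $\widetilde T\le N_G(S)$ containing $T$ with index $p$. The relation for $\widetilde T/S$ expresses $\operatorname{Indinf}_{T/S}^G\xi$ as a sum of elements $\operatorname{Indinf}_{\widetilde T/\widetilde S}^G\xi$. Repeating this, we see that $E(G)$ is spanned by one element for each class of subgroups of type $W$. So $\dim E(G)\le\dim\mathsf T_W(G)$, which is false for $G=W'$. □

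**Theorem 7.5.** *Let $p$ be odd, and let $R$ be a commutative $\mathbb Z_p$-algebra. The lattice of ideals of the Burnside $p$-biset functor $RB$ is isomorphic to the lattice of families $(\mathfrak a_W,\mathfrak b_C)$ of ideals of $R$ satisfying $(*)$. Here $W$ runs over the isomorphism classes of nontrivial finite $p$-groups, and $C$ over the cyclic ones. If $F$ corresponds to $(\mathfrak a_W,\mathfrak b_C)$, then*
$$RB(G)/F(G)\cong\bigoplus_W(R/\mathfrak a_W)^{w_W(G)-q_W(G)}\oplus\bigoplus_C(R/\mathfrak b_C)^{q_C(G)}.$$

**Proof.** Put $\mathfrak b_C=\mathfrak a_{\mathsf Q_C}$ in Lemma 7.1. By Theorem 7.4, the conditions $(*)$ are among the conditions of that lemma. They imply all the others, by descending to a largest common subgroup and then ascending, in steps of index $p$. □

**Corollary 7.6.** *The nonzero ideals of the Burnside $p$-biset functor over $\mathbb Z$ correspond bijectively to the triples consisting of:*

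1. *a function $f$ from isomorphism classes of nontrivial $p$-groups to $\mathbb N$, with $f(W)\le f(M)\le f(W)+1$ whenever $M\neq1$ has index $p$ in $W$;*
2. *a function $g\ge f$ on nontrivial cyclic $p$-groups with the same property, or $g=\infty$;*
3. *positive integers $n_r$ prime to $p$ with $n_{r+1}\mid n_r\mid(p^r-p)n_{r+1}$, indexed by $r\ge0$ if $g$ is finite, and by $r\ge2$ otherwise.*

**Proof.** Over $\mathbb Z[1/p]$ the argument of [7] applies. By [4, Theorem 5.2.4], restriction and inflation send $e_U^G$ to sums of idempotents indexed by groups which map onto $U$. Up to powers of $p$, induction sends it to the idempotent with the same index, and deflation sends it to
$$\prod_{r=\operatorname{rk}(UN/N)}^{\operatorname{rk}U-1}(1-p^{r-1})\cdot e^{G/N}_{UN/N}.$$
So the ideals over $\mathbb Z[1/p]$ are the functors $G\mapsto\bigoplus_U\mathfrak c_{\operatorname{rk}U}\,e_U^G$, where $(p^r-p)\mathfrak c_{r+1}\subseteq\mathfrak c_r\subseteq\mathfrak c_{r+1}$.

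An ideal over $\mathbb Z$ is the same as a pair of ideals, over $\mathbb Z_p$ and over $\mathbb Z[1/p]$, with the same span over $\mathbb Q_p$. If nonzero, this span is $\mathbb Q_pB$ or $\mathbb Q_pK$. The second case means $\mathfrak b_C=0$ for all $C$ on one side, and $\mathfrak c_0=\mathfrak c_1=0$ on the other. Put $\mathfrak a_W=(p^{f(W)})$, $\mathfrak b_C=(p^{g(C)})$ and $\mathfrak c_r=(n_r)$. □

## 8. Prime ideals, the slice Burnside functor and the Dade functor

Let $\mathbb F$ be a field of characteristic $p$. By Theorem 7.5, every ideal $F$ of $\mathbb FB$ is a sum of ideals $\mathfrak K_W$ and $\mathfrak J_C$, extended to $\mathbb F$. It is determined by the classes
$$\mathcal X=\{W\ne1\mid\mathfrak K_W\not\subseteq F\},\qquad\mathcal Y=\{C\ne1\text{ cyclic}\mid\mathfrak J_C\not\subseteq F\}.$$
These are arbitrary classes closed under isomorphisms and nontrivial subgroups, such that $\mathcal Y$ contains the cyclic members of $\mathcal X$.

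As in [6], the product $FF'$ is the ideal generated by the elements $x\times x'$ with $x$ in $F$ and $x'$ in $F'$. A proper ideal is *prime* if it contains $FF'$ only when it contains $F$ or $F'$. By a *central product* of $W$ and $W'$ we mean any group generated by commuting copies of $W$ and $W'$.

**Proposition 8.1.** *With $P$ running over the central products of $W$ and $W'$, we have*
$$\mathfrak J_W\mathfrak J_{W'}=\sum_P\mathfrak J_P,\qquad\mathfrak K_W\mathfrak K_{W'}=\mathfrak K_W\mathfrak J_{W'}=\sum_P\mathfrak K_P.$$

**Proof.** By Proposition 3.2(3), the element $x_W\times x_{W'}$ is the sum of the $y_U$ over the normal subgroups $U$ of $W\times W'$ meeting both factors trivially. The projections $\operatorname{Inf}\operatorname{Def}$ separate these terms. Each term is the inflation of $x_P$, for $P=(W\times W')/U$. This proves the first formula.

Intersecting with $kK$ gives $\mathfrak K_W\mathfrak J_{W'}\subseteq\sum_P\mathfrak K_P$. It remains to show that $\mathfrak K_P\subseteq\mathfrak K_W\mathfrak K_{W'}$ when one factor, say $W=C$, is cyclic. Then $C\le Z(P)$ and $\mathfrak K_P\subseteq\mathfrak K_{W'}$. By Proposition 7.2, it suffices to show that $\mathsf T_P$ occurs in $\mathfrak K_C\mathfrak K_P$.

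If $P$ is noncyclic, take $H=P$ and $z=y_1$. If $P$ is cyclic, take $H=Y_P$ and $z=\delta_P$. Let $G$ be the central product of $Y_C$ and $H$ over $C$. The deflation of $x_C\times x_P$ along the multiplication $C\times P\to P$ is $x_P$. So, for $y_U$ occurring in $z$, the deflation of $y_I\times y_U$ to $G$ is
$$\operatorname{Indinf}_{IUP/IU}^Gx_P=y_{IU},$$
because $N_G(IU)=I\times U\times P$. The two or four subgroups $IU$ arising from $\delta_C\times z$ have distinct central images in $G/Z$, so they are not conjugate. Hence the deflation of $\delta_C\times z$ is nonzero in $\mathsf T_P(G)$. □

**Theorem 8.2.** *The ideal of $\mathbb FB$ attached to $(\mathcal X,\mathcal Y)$ is prime if and only if one of the following holds:*

1. *$\mathcal X$ is empty and $\mathcal Y$ is not.*
2. *$\mathcal X$ is nonempty, any two members of $\mathcal X$ (possibly equal) have a central product in $\mathcal X$, and $\mathcal Y$ is the class of cyclic members of $\mathcal X$.*

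**Proof.** The ideal is proper if and only if $\mathcal Y\ne\emptyset$. Primality can be tested on the ideals $\mathfrak K_W$ and $\mathfrak J_C$. For $C\le C'$ we have $\mathfrak J_C\mathfrak J_{C'}=\mathfrak J_{C'}$, which imposes no condition.

By Proposition 8.1, the remaining condition is that every $W\in\mathcal X$ and $W'\in\mathcal X\cup\mathcal Y$ have a central product in $\mathcal X$. If $\mathcal X\ne\emptyset$, this forces $\mathcal Y\subseteq\mathcal X$. □

In characteristic zero, the slice Burnside $p$-biset functor has six ideals [16, Theorem 8.9]. We do not determine its full lattice of ideals in characteristic $p$, but Theorem 8.2 shows how large that lattice is.

**Corollary 8.3.** *The Burnside and slice Burnside $p$-biset functors over $\mathbb F$ both have at least $2^{\aleph_0}$ prime ideals. Neither satisfies the ascending chain condition on ideals.*

**Proof.** The map $(X\to Y)\mapsto X$ is a surjective morphism of Green functors from the slice Burnside functor to $\mathbb FB$. So it suffices to treat $\mathbb FB$.

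Let $G_n$ be the group of unitriangular $3\times3$ matrices over $\mathbb Z/p^n$. For $m>n$, two elements of $G_m$ of order at most $p^n$ have a commutator of order less than $p^n$. Thus $G_n\hookrightarrow G_m$ only if $n=m$, and the chain $\mathfrak J_{G_1}+\dots+\mathfrak J_{G_n}$ is strictly increasing.

For a nonempty set $A$ of positive integers, let $\mathcal X_A$ consist of the nontrivial groups which embed in finite direct products of groups $G_n$ with $n\in A$. It defines a prime ideal by Theorem 8.2. Since $G_n$ has cyclic centre, it embeds in a direct product only if it embeds in a factor. So $G_n\in\mathcal X_A$ if and only if $n\in A$. □

Let $D$ be the Dade functor. For odd $p$, its torsion part consists of $2$-groups, and the quotient by the torsion part is the $\mathbb Z$-dual of the kernel of linearization ([3], [4, Chapter 12]). So $\mathbb Z_p\otimes D\cong\operatorname{Hom}_{\mathcal O}(K,\mathcal O)$. The next result refines the simplicity of $\mathbb Q\otimes D$ proved in [7].

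**Corollary 8.4.** *For a commutative $\mathbb Z_p$-algebra $R$, the subfunctors of $R\otimes D$ correspond to the families $(\mathfrak a_W)_{W\ne1}$ of ideals of $R$ such that $p\,\mathfrak a_M\subseteq\mathfrak a_W\subseteq\mathfrak a_M$ whenever $M\neq1$ has index $p$ in $W$. In particular, the subfunctors of $\mathbb F\otimes D$ correspond to the classes of nontrivial $p$-groups closed under isomorphisms and nontrivial subgroups.*

**Proof.** The $\mathsf T_W$ are self-dual. So they are the composition factors of the dual of $K$ modulo $p$, each with multiplicity one. The proof of Lemma 7.1 applies to this dual, and its matrix of exponents is the transpose of $d$. Conclude by Theorem 7.4. □

## 9. The prime 2

For $p=2$, Lemma 3.3 and Proposition 3.4 hold with the same proofs, but $kB$ is not multiplicity free. Let $I$ and $J$ be nonconjugate noncentral subgroups of order $2$ in $D_8$. The element $y_I-y_J$ is nonzero in $\mathsf L_{C_2}(D_8)$. Its proper deflations vanish, and its restrictions to the maximal subgroups are $0$ or $x_{C_2^2}$. It is therefore primitive in $\mathsf L_{C_2}$.

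Hence $S_{D_8,k}$ occurs both in $\mathsf L_{C_2}$ and in $\mathsf L_{D_8}$. The parametrization of Lemma 7.1 does not apply, and we leave the classification for $p=2$ open.
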